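\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Stars of finite radius in the extended relativistic non-equilibrium thermostatics \\ with radiation pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the problem of the star radius in the extended thermostatics of Balakin and Tukbaev, in which the entropy flux has a component along a spacelike director. The matter is a relativistic gas of massive particles mixed with radiation. For a class of entropy fluxes of arbitrary order in the non-equilibrium pressure, we prove that every admissible central state generates a unique star with a regular center, finite radius and finite mass. For the cubic flux with a non-positive coupling to the temperature, we find the necessary and sufficient conditions for this property. We also obtain explicit upper bounds on the radius and mass, which do not depend on the central state. For the purely cubic flux the radius scales as $\kappa^{-1/2}$ at large values of the guiding parameter $\kappa$ and as $\kappa^{-1/3}$ at small values; in the latter limit the compactness tends to a universal number. Stars of finite radius are also constructed in the nonlocal model of Ilin and Balakin.
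\end{abstract}
\maketitle

\section{Introduction}

The cluster R136 contains stars whose initial masses have been estimated to exceed 150 solar masses \cite{Crowther}. In such objects radiation pressure carries a large share of the weight. The simplest relativistic model of a hot star, gas and radiation in thermal equilibrium, has a well-known defect. By the Tolman law the radiation pressure never vanishes, so the configuration has no surface and must be confined in a box (see, e.g., \cite{Chavanis}). Can a non-equilibrium pressure create the missing surface?

In the Israel-Stewart theory \cite{IS} this pressure has no source in a static system without heat flux. Continuing the rheological approach of \cite{BalNS}, Balakin and Tukbaev \cite{BT} therefore supplemented the entropy flux with terms along a unit spacelike vector, the director. They illustrated the formalism by an ultrarelativistic toy model, which is singular at the center and infinitely extended, and named the dependence of the star radius on the guiding parameters as the main open problem. Ilin and Balakin \cite{IB} later proposed a nonlocal constitutive equation, leaving its hydrostatic analysis open. To our knowledge, no star with a regular center and finite radius has been obtained in either model. Both models are recalled in Section II.

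The standard theorems on existence and finiteness of relativistic stars \cite{RS,HRU} do not apply here, since they assume a barotropic equation of state given in advance. In the extended thermostatics the relation between energy density and pressure is part of the solution. The density may grow outwards, and even the positivity of the particle number density has to be proved. In Section III we overcome these difficulties and construct stars in both models (Results 1--4). The construction uses the full equation of state of the massive gas and requires no small parameter.

Section IV is devoted to the radius. There we derive the maximal radius and mass, and the asymptotic laws for strong and weak coupling (Results 5--7). We also point out two physical features that no star of the local theory can avoid. Conclusions are collected in Section V.

\section{Prologue: The extended relativistic thermostatics with a director}

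\subsection{Approach of Balakin and Tukbaev}

We put $c=k_{\rm B}=1$ and use the metric
\begin{equation}
ds^2=B(r)dt^2-A(r)dr^2-r^2\left(d\theta^2+\sin^2\theta\, d\varphi^2\right), \quad B=e^{2\nu}, \quad \nu(0)=0 \,.
\end{equation}
A prime denotes $d/dr$, and the subscript $c$ marks central values. The director is ${\cal R}^k=\delta^k_r/\sqrt{A}$, and ${\cal D}={\cal R}^k\nabla_k$. The heat flux and the traceless part of the non-equilibrium pressure vanish. The Einstein equations for the energy density $W$ and the total pressure ${\cal P}$ are
\begin{equation}
\frac1A=1-\frac{2GM}{r}\,, \quad M'=4\pi r^2W\,, \quad \nu'=\frac{G(M+4\pi r^3{\cal P})}{r(r-2GM)}\,, \quad {\cal P}'=-(W+{\cal P})\nu' \,.
\label{Ein}
\end{equation}

In \cite{BT} the term $F(\Pi){\cal R}^k$ is added to the Israel-Stewart entropy flux, where $\Pi$ is the non-equilibrium pressure and
\begin{equation}
F(\Pi)=\frac12\tau\Pi^2+\frac13\gamma\Pi^3+\dots
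\end{equation}
We take the coefficients of $F$ to be constants. The constitutive equation of \cite{BT}, multiplied by $\Pi$, reads $\nabla_k(F{\cal R}^k)=\Pi^2/(9\zeta T)$. Here $T$ is the temperature, and the bulk viscosity $\zeta(T)$ is a smooth positive function. Equivalently,
\begin{equation}
\Phi'=r^2\sqrt{AB}\,\frac{\Pi^2}{9\zeta T}\,, \quad \Phi\equiv r^2\sqrt{B}\,F(\Pi)\,.
\label{flux}
\end{equation}
As in the toy model of \cite{BT}, the Israel-Stewart coefficient that couples $\Pi$ to the temperature is $\alpha_0=\alpha T$ with constant $\alpha$. The temperature law is then
\begin{equation}
\frac{T'}{T}=-\nu'+\alpha T\Pi' \quad \Leftrightarrow \quad \vartheta'=\frac{\nu'}{T}\,, \quad \vartheta\equiv\frac1T+\alpha\Pi \,.
\label{temp}
\end{equation}
Unless stated otherwise we assume $\alpha\le0$; the reason is given in Section III\,C.

The equation of state of \cite{BT} describes radiation and a gas with particle mass $m>0$ and number density $n$:
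\begin{equation}
{\cal P}=nT+\frac13\left(aT^4-\Pi\right), \quad W=n\left[m\frac{K_3(\lambda)}{K_2(\lambda)}-T\right]+aT^4-\Pi\,, \quad \lambda=\frac mT \,.
\label{eos}
\end{equation}
Here $a$ is the radiation constant and $K_j$ are the Macdonald functions. Since $K_3=K_1+4K_2/\lambda$, we have
\begin{equation}
W=3{\cal P}+\chi\, nT\,, \quad \chi(\lambda)\equiv\lambda\frac{K_1}{K_2}\,.
\label{W}
\end{equation}
The recurrence relations give
\begin{equation}
\frac{d\chi}{d\lambda}=\lambda\left(\frac{K_1K_3}{K_2^2}-1\right)>0\,, \quad
\frac{\lambda}{\chi}\frac{d\chi}{d\lambda}=4-\lambda\left(\frac{K_2}{K_1}-\frac{K_1}{K_2}\right)<4\,,
\label{chi}
\end{equation}
because $K_j$ is logarithmically convex in $j$ and $K_1<K_2$. Also $\chi/\lambda\to1$ as $\lambda\to\infty$.

\subsection{Approach of Ilin and Balakin}

In the nonlocal model \cite{IB} one has $\alpha=0$, and (\ref{flux}) is replaced by
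\begin{equation}
\tau_{\rm N}{\cal D}\Pi-\frac{\Pi}{9\zeta h}+f(T)+{\cal D}^{-1}\Pi=0\,, \quad h=-\frac{h_0}{2r^2\sqrt B}\,.
\label{nonloc}
\end{equation}
Here $\tau_{\rm N}$ and $h_0$ are constants, $f$ is a smooth function, and ${\cal D}^{-1}\Pi$ is a primitive of $\sqrt A\,\Pi$. We refer $h_0$ to the normalization $B(0)=1$; a change of normalization multiplies it by a positive factor.

\subsection{Regular solutions and stars}

We call a solution {\it regular} on $[0,R)$ if the following conditions hold:
\begin{itemize}
\item $T$, $n$, $\Pi$ are continuous on $[0,R)$ and continuously differentiable on $(0,R)$;
\item $M(0)=0$, and $2GM<r$ for $r>0$;
\item $T$, $n$ and ${\cal P}$ are positive.
\end{itemize}
Such a solution satisfies $W>3{\cal P}>0$, and its curvature is bounded at the center. We do not demand $\Pi'(0)=0$, since the director itself has no limit at $r=0$.

A regular solution is a {\it star} if $R<\infty$ and the state functions have finite limits at $R$, with ${\cal P}(R)=0$, $T(R)>0$, $n(R)>0$ and $2GM(R)<R$. A star matches the Schwarzschild exterior without a surface layer. A central state is {\it admissible} if $T_c$, $n_c$ and ${\cal P}_c$ are positive.

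\section{Regular solutions of the extended thermostatics}

\subsection{Three preliminary remarks}

\subsubsection{How compact can the configuration be?}

We introduce the dimensionless variables
\begin{equation}
u=\frac{2GM}{r}\,, \quad s=\sqrt{1-u}\,, \quad p=8\pi Gr^2{\cal P}\,, \quad w=8\pi Gr^2W\,, \quad y=rs\nu'=\frac{u+p}{2s}\,.
\end{equation}
A dot denotes the operator $r{\cal D}=d/d\omega$, where $d\omega=dr/(rs)$. Thus $\dot r=rs$ and $\dot\nu=y$, and (\ref{Ein}) yields
\begin{equation}
\dot s=\frac{u-w}{2}\,, \quad \dot p=2sp-(w+p)y\,, \quad \dot y=\frac{w-u}{2}+p-y^2 \,.
\label{syp}
\end{equation}
We apply Bondi's method \cite{Bondi} in the form developed in \cite{KS}. The functions $V=s+y/2$ and $Z=s+y$ both tend to $1$ at the center, and $p=Z^2-1-y^2$. In particular, $Z\geq1$. Using $w\ge3p$ and $p=2sy-u$, we obtain
\begin{equation}
\dot V=\frac{u-w}{4}+\frac{p-y^2}{2}\le\frac12\left(1-V^2-\frac34y^2\right).
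\end{equation}
Hence $V\le1$, which is the known inequality of \cite{Andreasson,KS}. It follows that $y=2(Z-V)\ge2(Z-1)$, and
\begin{equation}
\dot Z=Z^2-1-2y^2\le(Z-1)(9-7Z)\,.
\end{equation}
Hence $Z\le9/7$.

The condition $p\ge0$ now gives $y\le\sqrt{Z^2-1}\le4\sqrt2/7$ and $s\ge Z-\sqrt{Z^2-1}\ge(9-4\sqrt2)/7$. It also gives $y\ge(1-s^2)/(2s)$, so that $3s+y\ge\frac52s+\frac1{2s}\ge\sqrt5$. Finally, $Z\le1+y/2$ implies $p\le y-\frac34y^2\le\frac13$. Thus every regular solution, whatever the constitutive equation for $\Pi$, satisfies
\begin{equation}
u<0.772\,, \quad p\le\frac13\,, \quad 0\le y<1\,, \quad 2s+y\le2\,, \quad 3s+y\ge\sqrt5 \,.
\label{apriori}
\end{equation}
These are auxiliary estimates of a known type, and we do not claim that $0.772$ is optimal.

\subsubsection{Can the particle number density vanish?}

Differentiating the first equation in (\ref{eos}) and using (\ref{Ein}), (\ref{temp}) and (\ref{W}), we find
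\begin{equation}
(nT)'=-(4+\chi)\nu'\,nT+\frac13\left(1-4\alpha aT^5\right)\Pi'+\frac43\Pi\nu' \,.
\label{gas}
\end{equation}
Consider a regular solution with $\Pi\ge0$ and $\Pi'\ge0$. Since $\nu'>0$ and $\alpha\le0$, the temperature decreases and $\chi$ increases with $r$.

Let $R=\infty$, and suppose that $\Pi(r_1)>aT_c^4$ for some $r_1$. For $r\ge r_1$ we then have $W\ge\chi nT\ge\frac13\chi_c[\Pi(r_1)-aT_c^4]>0$. This makes $u$ unbounded, contrary to (\ref{apriori}).

Now let $R<\infty$ and let $\Pi$ be bounded. By (\ref{apriori}), $\nu'$ is bounded near $R$. The equation $\vartheta'=\nu'(\vartheta-\alpha\Pi)$ is linear, so $\vartheta$, $1/T$ and $\chi$ are bounded. By (\ref{gas}), $(nT)'\ge-(4+\chi)\nu'nT$, so $nT$ stays away from zero. The functions $M$, $\nu$, ${\cal P}$, $T$, $\Pi$ are monotonic and bounded, and therefore have limits at $R$. We arrive at a criterion which does not involve the constitutive equation.

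\medskip\noindent
{\bf Result 1.} {\it Let a solution be regular on $[0,R)$, with $\Pi\ge0$ and $\Pi'\ge0$. If $R=\infty$, then $\Pi\le aT_c^4$. If $R<\infty$ and $\Pi$ is bounded, then all state functions have finite limits at $R$, with $T>0$, $n>0$ and $u<1$.}

\subsubsection{The start from the center}

For a regular solution of (\ref{flux}) one has $\Phi(0)=0$ and $\Phi=O(r^3)$. Hence $F(\Pi_c)=0$: the central value of $\Pi$ is not free, but must be a root of $F$. We consider two cases.

(i) Let $\Pi_c\ne0$ be a simple root. Put $t=r$ and $\Phi=r^3v$. Then
\begin{equation}
F(\Pi)=t\,v\,e^{-\nu}\,, \quad rv'+3v=e^\nu\sqrt A\,\frac{\Pi^2}{9\zeta T}\,.
\label{loc1}
\end{equation}

(ii) Let $\Pi_c=0$ and $F=\Pi^kg(\Pi)$, with an integer $k\ge3$ and $g(0)>0$. We seek solutions with $\Pi>0$ for $r>0$. Put $t=r^{1/(k-2)}$ and $\Phi^{1-2/k}=r^{3-4/k}v$. Then
\begin{equation}
\Pi g^{1/k}=t\,v^{1/(k-2)}e^{-\nu/k}\,, \quad rv'+\left(3-\frac4k\right)v=\frac{k-2}{k}\,\frac{e^{(1-2/k)\nu}\sqrt A}{9\zeta T\,g^{2/k}}\,.
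\label{loc2}
\end{equation}

In both cases the first relation determines $\Pi-\Pi_c$ as $t$ times a smooth function of $(t,v,\nu)$, for small $t$ and $v>0$. The quantities $T$, $nT$ and $W$ are smooth functions of ${\cal P}$, $\vartheta$ and $\Pi$. Therefore the vector
\begin{equation}
Y=\left(\frac{M}{r^3},\ \frac{\nu}{r},\ \frac{{\cal P}-{\cal P}_c}{r},\ \frac{\vartheta-\vartheta_c}{r},\ v\right)
\end{equation}
obeys a system of the type used in \cite{RS},
\begin{equation}
rY'+\Lambda Y=Y_0+tH(t,Y)\,.
\label{fuchs}
\end{equation}
Here $\Lambda$ is a constant diagonal matrix with positive entries, $Y_0$ is a constant vector whose last component is positive, and $H$ is smooth near $(0,\Lambda^{-1}Y_0)$.

For any regular solution of the kind considered, the right-hand sides of the equations (\ref{fuchs}) tend to $Y_0$, and $r^\Lambda Y\to0$. Consequently $Y\to\Lambda^{-1}Y_0$, and (\ref{fuchs}) is equivalent to
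\begin{equation}
Y(r)=\Lambda^{-1}Y_0+\int_0^1z^{\Lambda-1}\,[tH(t,Y)](zr)\,dz \,.
\end{equation}
On a short interval the factor $t$ makes the right-hand side a contraction of a ball of continuous functions centered at $\Lambda^{-1}Y_0$. Thus the local solution exists, is unique, and depends continuously on the central data. The construction does not use the sign of $n_c$. Since $rv'\to0$, the logarithmic derivative $\xi\equiv\dot\Phi/\Phi$ has the central value
\begin{equation}
\xi_c=3 \ \ \mbox{in case (i)}\,, \qquad \xi_c=3+\frac{2}{k-2} \ \ \mbox{in case (ii)}\,.
\label{xic}
\end{equation}

\subsection{The entropy flux of arbitrary order}

We make the following assumptions.

\medskip\noindent
(H1) The function $F$ is smooth and has a root $\Pi_c\ge0$ of type (i) or (ii). Moreover, $dF/d\Pi>0$ for $\Pi>\Pi_c$, and $\Pi^2/F$ is bounded as $\Pi\to\infty$.

\medskip\noindent
(H2) The product $\zeta T$ is a non-decreasing function of $T$. If $\alpha<0$, it is also bounded away from zero.

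\medskip
For example, (H1) holds for every non-zero polynomial with non-negative coefficients and no terms of degree lower than three.

Take an admissible central state, and let $[0,R)$ be the maximal interval on which the local solution is regular. On it $\Phi>0$ for $r>0$, so $\Pi>\Pi_c$. From (\ref{flux}),
\begin{equation}
\xi=\frac{r\Pi^2}{9\zeta TF}\,, \quad \frac{\dot F}{F}=\xi-2s-y\,, \quad
\frac{\dot\xi}{\xi}=3s+y-\xi+2\frac{\dot\Pi}{\Pi}-\frac{d}{d\omega}\ln(\zeta T)\,.
\label{xi}
\end{equation}
By (\ref{xic}), $\xi>\sqrt5$ near the center. As long as $\xi>2$, the inequality $2s+y\le2$ gives $\dot\Pi>0$. Then $T$ decreases, and by (H2) the last two terms in (\ref{xi}) are non-negative. With $3s+y\ge\sqrt5$ we obtain $\dot\xi\ge\xi(\sqrt5-\xi)$. Hence $\xi$ cannot fall below $\sqrt5$, and on the whole interval $(0,R)$
\begin{equation}
\xi\ge\sqrt5\,, \quad \Pi'>0\,, \quad \frac{rF'}{F}\ge\sqrt5-2>0 \,.
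\label{growth}
\end{equation}
If $R$ were infinite, $F$ and hence $\Pi$ would be unbounded, which Result 1 forbids. Thus $R<\infty$.

It remains to exclude a blow-up of $\Pi$. Near $R$ the ratio $\Phi'/\Phi=\sqrt A\,\Pi^2/(9\zeta TF)$ is bounded. Indeed, $A$ is bounded by (\ref{apriori}), and $\Pi^2/F$ by (H1). The factor $1/(\zeta T)$ is bounded by (H2) if $\alpha<0$, and because $T=T_ce^{-\nu}$ if $\alpha=0$. So $\Phi$, $F$ and $\Pi$ are bounded, and the second part of Result 1 applies. If ${\cal P}(R)$ were positive, the smooth system for $(M,\nu,{\cal P},\vartheta,\Phi)$ would continue the regular solution beyond $R$. Therefore ${\cal P}(R)=0$.

\medskip\noindent
{\bf Result 2.} {\it Let (H1) and (H2) hold and $\alpha\le0$. For every admissible central state there is exactly one maximal regular solution with $\Pi(0)=\Pi_c$ and $\Pi>\Pi_c$ for $r>0$. This solution is a star. In it $\Pi$ increases, while $T$ and ${\cal P}$ decrease, from the center to the surface.}

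\subsection{Two particular models}

\subsubsection{The model with the cubic entropy flux}

Let $F=\frac12\tau\Pi^2+\frac13\gamma\Pi^3\not\equiv0$ and $\zeta T=\zeta_0={\rm const}$. This family includes the constitutive equations of both toy examples in Section IV of \cite{BT}. For $\gamma\ne0$ we write
\begin{equation}
F=\frac\gamma3\Pi^2(\Pi-\Pi_c)\,, \quad \Pi_c=-\frac{3\tau}{2\gamma}\,, \quad \kappa\equiv\frac{1}{9\zeta_0\gamma}\,, \quad \xi=\frac{3\kappa r}{\Pi-\Pi_c}\,.
\label{cubic}
\end{equation}
We first list the regular solutions.

Let $\tau\ne0$ and $\Pi(0)=0$. Wherever $\Pi$ is small, $\Pi^2\le C|F|$, and (\ref{flux}) gives $|\Phi'|\le C_1|\Phi|$. By the Gronwall inequality $\Pi\equiv0$.

Let $\tau=0$. Since $\Phi$ is non-decreasing, the zeros of $\Pi$ form an interval starting at the center. If this interval ended at a point $0<r_*<R$, then (\ref{flux}) would give $\Pi'(r_*+0)=\kappa\sqrt A\ne0$, while $\Pi'(r_*-0)=0$. This contradicts regularity.

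Thus either $\Pi\equiv0$, or else $\gamma\ne0$, $\Pi(0)=\Pi_c$, and $F>0$ for $r>0$. In the latter case $\Pi$ does not change sign.

At the surface of a star, (\ref{eos}) requires
\begin{equation}
\Pi=aT^4+3nT>0 \,.
\label{surf}
\end{equation}
This excludes the solution $\Pi\equiv0$, and with it the quadratic model $\gamma=0$. It also excludes $\tau\gamma>0$ and $\tau=0>\gamma$, for which $\Pi<0$. Only the sectors $\gamma>0\ge\tau$ and $\gamma<0<\tau$ remain. In the first sector (H1) and (H2) hold, and Result 2 applies.

Consider the second sector. By (\ref{xic}) and (\ref{cubic}), $\Pi'(0)=3\kappa/\xi_c$ has the sign of $\gamma$. Choose $aT_c^4>\Pi_c$ and put formally $n_c=0$. Then ${\cal P}_c>0$, and (\ref{gas}) gives
\begin{equation}
(nT)'(0)=\frac13\left(1-4\alpha aT_c^5\right)\Pi'(0)<0 \,.
\label{fail}
\end{equation}
So $n(r_1)<0$ at some small $r_1$, while ${\cal P}>0$ on $[0,r_1]$. By continuous dependence, the same is true for small $n_c>0$. These admissible states do not generate stars. The inequality (\ref{fail}) also holds for $\gamma>0\ge\tau$, $\alpha>0$ and large $T_c$, so the assumption $\alpha\le0$ in Result 2 cannot be dropped.

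\medskip\noindent
{\bf Result 3.} {\it In the cubic model with $\alpha\le0$, every admissible central state generates a star if and only if $\gamma>0$ and $\tau\le0$. This star is unique, and it has $\Pi(0)=-3\tau/(2\gamma)$. There are no stars at all if $\gamma=0$, if $\tau\gamma>0$, or if $\tau=0>\gamma$.}

\subsubsection{The nonlocal model}

We couple (\ref{nonloc}) to (\ref{Ein}) and (\ref{eos}), and assume that $\tau_{\rm N}<0$, $h_0>0$ and $df/dT\le0$. With $\Psi=f(T)+{\cal D}^{-1}\Pi$, equation (\ref{nonloc}) becomes
\begin{equation}
|\tau_{\rm N}|\,{\cal D}\Pi=\Psi+\frac{2r^2\sqrt B}{9\zeta h_0}\,\Pi\,, \quad {\cal D}\Psi=\Pi+\frac{df}{dT}\,{\cal D}T \,.
\label{nl2}
\end{equation}
The central values $\Pi_c$ and $\Psi_c$ are now free. Replacing $v$ in $Y$ by the pair $(\Pi-\Pi_c)/r$, $(\Psi-\Psi_c)/r$, we again obtain a system of the form (\ref{fuchs}), and hence a unique local solution.

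Let $\Pi_c\ge0$ and $\Psi_c\ge0$, not both zero. Along a regular solution ${\cal D}T<0$, so (\ref{nl2}) is a linear system with non-negative coefficients, source and initial data. Therefore $\Pi$ and $\Psi$ are non-negative and non-decreasing, and $\Psi(r_1)>0$ for any $r_1>0$. For $r\ge r_1$ we have $\Pi'\ge\Psi(r_1)/|\tau_{\rm N}|$, and Result 1 excludes $R=\infty$.

On a finite interval $A$, $B$ and $1/T$ are bounded, so the linear system has bounded coefficients and $\Pi$ is bounded. As before, Result 1 and the maximality of $R$ give ${\cal P}(R)=0$.

\medskip\noindent
{\bf Result 4.} {\it In the nonlocal model with $\tau_{\rm N}<0$, $h_0>0$ and $df/dT\le0$, every admissible central state with $\Pi_c\ge0$, $\Psi_c\ge0$ and $(\Pi_c,\Psi_c)\ne(0,0)$ generates a unique star. The viscosity $\zeta(T)>0$ is arbitrary.}

\section{The study of the star radius}

In Subsections A--C we consider the stars of the cubic model with $\gamma>0$, $\tau\le0$, $\alpha\le0$. We use the notation
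\begin{equation}
r_0=(8\pi G\kappa)^{-1/3}=\left(\frac{9\zeta_0\gamma}{8\pi G}\right)^{1/3}, \quad q=\frac{\Pi-\Pi_c}{\kappa r}=\frac3\xi \,.
\end{equation}

\subsection{The maximal radius and the maximal mass}

By (\ref{cubic}), $\dot F/F=[2+\Pi/(\Pi-\Pi_c)]\,\dot\Pi/\Pi\ge3\dot\Pi/\Pi$. Then (\ref{xi}) and (\ref{apriori}) give
\begin{equation}
\frac{\dot\xi}{\xi}\le s-\frac13(\xi-2s-y)\le\frac{5-\xi}{3}\,.
\end{equation}
Since $\xi_c$ equals $3$ or $5$, we have $\xi\le5$. Together with (\ref{growth}) this yields
\begin{equation}
\frac35\le q<\frac75\,.
\label{q}
\end{equation}

The inequality $p\le\frac13$ and the equation of state imply
\begin{equation}
aT^4\le\Pi+3{\cal P}\le\Pi_c+\frac75\kappa r+\frac{1}{8\pi Gr^2}\,.
\label{Tbound}
\end{equation}
Suppose that $R>4r_0$. We apply (\ref{Tbound}) at $r=r_0$ and recall that $T$ decreases. For $r\ge r_0$ this gives $T\le T_0$ and $\chi\ge\chi_0$, where
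\begin{equation}
aT_0^4\equiv\Pi_c+\frac{12}{5}\kappa r_0\,, \quad \chi_0\equiv\chi\left(\frac{m}{T_0}\right).
\label{T0}
\end{equation}
Consequently, for $r\ge4r_0$,
\begin{equation}
W\ge\chi_0\,nT\ge\frac{\chi_0}{3}\left(\Pi-aT_0^4\right)\ge\frac{\chi_0\kappa}{5}(r-4r_0)\,.
\end{equation}
On $[4r_0,R]$ one has $r\ge r-4r_0$ and $r\ge R(r-4r_0)/(R-4r_0)$. Therefore
\begin{equation}
R\,u(R)=8\pi G\int_0^Rr^2W\,dr\ge\frac{\chi_0}{5r_0^3}\int_{4r_0}^Rr^2(r-4r_0)\,dr\ge\frac{\chi_0R\,(R-4r_0)^3}{20r_0^3}\,.
\end{equation}
It remains to use $u(R)<0.772$.

\medskip\noindent
{\bf Result 5.} {\it Whatever the central state, the radius and the mass of the star satisfy}
\begin{equation}
R<R_{\max}\equiv\left(\frac{9\zeta_0\gamma}{8\pi G}\right)^{1/3}\left[4+\left(\frac{16}{\chi_0}\right)^{1/3}\right], \quad GM(R)<0.386\,R_{\max}\,.
\label{Rmax}
\end{equation}

\subsection{The limit of strong coupling}

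In this and the next subsection $\tau=\alpha=0$, and the central state is fixed. Then $\Pi=\kappa rq$, $T=T_ce^{-\nu}$, and (\ref{xi}) reduces to
\begin{equation}
\dot q=1-\frac q3(5s+y)\,, \quad q_c=\frac35 \,.
\label{qeq}
\end{equation}

Let $\kappa\to\infty$. Put $\rho=\kappa^{1/2}r$, fix any $\rho_1>0$, and consider the part of the star with $\rho\le\rho_1$. All estimates below are uniform there. By (\ref{q}), $\Pi=O(\kappa^{1/2})$, and hence $nT\le{\cal P}_c+\Pi/3=O(\kappa^{1/2})$. As long as $\nu\le1$, the function $\chi$ is bounded, so $W=O(\kappa^{1/2})$ and $u,y,\nu=O(\kappa^{-1/2})$. For large $\kappa$ the restriction $\nu\le1$ is therefore never reached.

It follows that $\chi\to\chi_c$, and by (\ref{qeq}) $q\to\frac35$. Since $nT=\Pi/3+O(1)$, we find successively
\begin{equation}
\frac{W}{\kappa^{1/2}}=\frac{\chi_c\rho}{5}+o(1)\,, \quad \kappa M=\rho^3\left[\frac{\pi\chi_c\rho}{5}+o(1)\right], \quad
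\frac{d{\cal P}}{d\rho}=-\frac{\pi G\chi_c^2}{25}\rho^3+o(1)\,.
\end{equation}
Thus ${\cal P}={\cal P}_c-\pi G\chi_c^2\rho^4/100+o(1)$. Choosing $\rho_1$ larger than the zero of the leading expression, we conclude that $\kappa^{1/2}R$ tends to this zero.

\medskip\noindent
{\bf Result 6.} {\it For $\tau=\alpha=0$ and $\kappa\to\infty$,}
\begin{equation}
R=\left(\frac{100\,{\cal P}_c}{\pi G}\right)^{1/4}\frac{1+o(1)}{\sqrt{\chi_c\kappa}}\,, \quad M(R)=\frac{20\,{\cal P}_c}{G\chi_c\kappa}\,[1+o(1)]\,.
\end{equation}

\subsection{The limit of weak coupling}

The limit $\kappa\to0$ is singular, since the equilibrium configuration has no surface. We treat the inner and outer zones of the star separately.

\subsubsection{Auxiliary relationships}

Let us put
\begin{equation}
x=\frac r{r_0}\,, \quad \varepsilon=x^3\,, \quad j=8\pi Gr^2nT\,, \quad \Delta=w-3p=\chi j \,.
\end{equation}
Then $8\pi Gr^2\Pi=\varepsilon q$, and (\ref{gas}) takes the form
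\begin{equation}
\frac{dj}{d\omega}=(2s-4y)j-y\Delta+\varepsilon E\,, \quad E\equiv\frac13+\frac q9(11y-2s)\,.
\label{j}
\end{equation}
By (\ref{apriori}) and (\ref{q}), $\frac1{45}\le E\le3$. By (\ref{chi}), $\dot\chi\le4y\chi$, so that $\dot\Delta\le\chi(3\varepsilon-y\Delta)+2\Delta$. In particular,
\begin{equation}
\dot\Delta\le\chi\left(3\varepsilon-\frac12y\Delta\right) \quad \mbox{whenever} \quad \chi y\ge4 \,.
\label{Delta}
\end{equation}

Next we put $N=s^2$, $\hat N=N-\frac47$ and $\hat p=p-\frac17$. The equations (\ref{syp}) become
\begin{equation}
s\frac{\dot N}{N}=-\hat N-3\hat p-\Delta\,, \quad s\frac{\dot p}{p}=4\hat N-2\hat p-sy\frac{\Delta}{p}\,.
\label{LV}
\end{equation}
For $\Delta=0$ this is a Lotka-Volterra system, whose fixed point is the singular solution of Misner and Zapolsky \cite{MZ}. Lyapunov functions for linear equations of state are known (see \cite{BS}); we need one in the presence of the perturbation $\Delta$. The function
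\begin{equation}
L=4\left(\hat N-\frac47\ln\frac{7N}{4}\right)+3\left(\hat p-\frac17\ln7p\right)
\end{equation}
is non-negative, and its sublevel sets are compact and shrink to the fixed point. Using $|\hat N|\le\frac37$, $|\hat p|\le\frac4{21}$, $p\le\frac13$ and $sy<1$, we obtain
\begin{equation}
s\dot L=-4\hat N^2-6\hat p^2-4\hat N\Delta-3\hat p\,sy\frac\Delta p\le-4\hat N^2-6\hat p^2+2\frac\Delta p \,.
\end{equation}
For each $\delta>0$ there is $b(\delta)>0$ such that $4\hat N^2+6\hat p^2\ge b(\delta)$ wherever $L\ge\delta$. Hence
\begin{equation}
\dot L\le-\frac12b(\delta) \quad \mbox{whenever} \quad L\ge\delta \ \ \mbox{and} \ \ \frac\Delta p\le\frac14b(\delta)\,.
\label{Lyap}
\end{equation}

\subsubsection{The inner zone}

Consider first the equilibrium solution $\Pi\equiv0$ with the same $T_c$ and $n_c$. By Result 1 and the inequality ${\cal P}\ge aT^4/3$, it is regular for all $r$. Since $aT^4\le1/(8\pi Gr^2)$, we have $\lambda\to\infty$ as $r\to\infty$. Equation (\ref{gas}) gives $n/T^3\propto\exp(-\int\chi\,d\lambda/\lambda)$, and therefore $\Delta/p\le3\chi n/(aT^3)\to0$. Then (\ref{Lyap}) shows that $L\to0$.

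Now fix $\delta$ so small that $L\le\delta$ implies $p\ge\frac18$, $y\ge\frac14$ and $u\ge\frac13$. Choose positive numbers $\eta$ and $x_\delta$ with $8\eta<b(\delta)/4$ and $24x_\delta^3<\eta$. There is a radius $r_\delta$ at which the equilibrium solution satisfies
\begin{equation}
L<\delta\,, \quad \Delta<\eta\,, \quad \chi>16 \,.
\label{entry}
\end{equation}
On $[0,r_\delta]$ the star has $\Pi=O(\kappa)$. The Gronwall inequality for the integral form of (\ref{Ein}) shows that the star converges there to the equilibrium solution. So for small $\kappa$ it also satisfies (\ref{entry}) at $r_\delta$.

For $r_\delta\le r\le x_\delta r_0$ the star cannot leave the region $L\le\delta$, $\Delta\le\eta$. On the boundary $L=\delta$ we have $\Delta/p\le8\eta$, and $\dot L<0$ by (\ref{Lyap}). On the boundary $\Delta=\eta$ we have $\chi y\ge4$, and $\dot\Delta\le\chi(3\varepsilon-\eta/8)<0$ by (\ref{Delta}). Thus, for all sufficiently small $\kappa$,
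\begin{equation}
R>x_\delta r_0\,, \qquad L\le\delta \ \ \mbox{and} \ \ \Delta\le\eta \quad \mbox{for} \quad r_\delta/r_0\le x\le x_\delta \,.
\label{inner}
\end{equation}
Note that $r_\delta/r_0\to0$ as $\kappa\to0$.

\subsubsection{The outer zone and the limiting system}

Since $\kappa r_0\to0$, the inequality (\ref{Tbound}) shows that $\chi\to\infty$ uniformly for $x\ge x_1$, for any fixed $x_1>0$. Likewise $\chi_0\to\infty$, so $R/r_0\le5$ for small $\kappa$ by (\ref{Rmax}). The product $ur$ increases, and hence $y\ge u/2\ge x_\delta/30$ for $x\ge x_\delta$. By (\ref{Delta}) and (\ref{inner}), $\Delta$ is then bounded on $[r_\delta,R]$ uniformly in $\kappa$.

It follows that $s$, $p$, $y$, $q$ are uniformly Lipschitz functions of $\ln x$ on this interval, and that $j=\Delta/\chi\to0$ uniformly for $x\ge x_1$. By the Arzel\`a-Ascoli theorem, every sequence $\kappa\to0$ has a subsequence along which $R/r_0\to x_*>0$ and these four functions converge, uniformly away from $x=0$. (We extend them by constants beyond the surface.)

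The variable $j$ is fast, and we eliminate it as is usual in singular perturbation theory. For $\phi=1$ or $\phi=y$, equation (\ref{j}) gives
\begin{equation}
\int\left(\Delta-\frac{\varepsilon E}{y}\right)\phi\,d\omega=\int\left[(2s-4y)j-\frac{dj}{d\omega}\right]\frac\phi y\,d\omega\to0
\end{equation}
on each interval $[x_1,x_2]\subset(0,x_*)$. Here we integrate the last term by parts and use the uniform bound on the derivative of $\phi/y$. We may therefore pass to the limit in the integral form of (\ref{syp}) and (\ref{qeq}). The limit obeys the autonomous system
\begin{equation}
\dot s=\frac12\left(u-3p-\frac{\varepsilon E}{y}\right), \quad \dot p=2p\,(s-2y)-\varepsilon E\,, \quad \dot q=1-\frac q3(5s+y)\,, \quad \dot\varepsilon=3s\varepsilon \,,
\label{limit}
\end{equation}
where $u=1-s^2$ and $y=(u+p)/(2s)$. This system contains no parameters. The limit has $p\ge0$ and $p(x_*)=0$. Since $\dot p=-\varepsilon E<0$ at any zero of $p$, the point $x_*$ is its first zero.

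It remains to show that the limit is unique. The number $\delta$ in (\ref{inner}) is arbitrary, so $L\to0$ as $x\to0$, and $(5s+y)/3\to11/(3\sqrt7)$. The function $q$ is a bounded solution of its linear equation, and so it tends to the reciprocal of this number. Hence the limiting orbit issues from the fixed point
\begin{equation}
s=\frac2{\sqrt7}\,, \quad p=\frac17\,, \quad q=\frac{3\sqrt7}{11}\,, \quad \varepsilon=0 \,.
\label{fp}
\end{equation}
This point reproduces the singular geometry of the toy model in \cite{BT}, together with the linear term of the profile $\Pi(r)$ found there.

The linearization of (\ref{limit}) at (\ref{fp}) is block triangular. The variables $\varepsilon$ and $q$ contribute the eigenvalues $6/\sqrt7$ and $-11/(3\sqrt7)$. By (\ref{LV}), the remaining $2\times2$ block has trace $-3/\sqrt7$ and determinant $2$, so both of its eigenvalues have negative real part. The fixed point is thus hyperbolic, with a one-dimensional unstable manifold transversal to the plane $\varepsilon=0$. Exactly one orbit with $\varepsilon>0$ issues from it, and the relation $\varepsilon=x^3$ fixes its parametrization. Therefore $x_*$ and $u_*\equiv u(x_*)$ depend neither on the subsequence nor on $T_c$, $n_c$, $m$, $a$.

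Along this orbit $ux$ increases, so $u_*>0$. Moreover, $w\ge\varepsilon E/y\ge\frac{11}{9}q\varepsilon\ge\frac{11}{15}x^3$. Hence $u_*x_*=\int_0^{x_*}w\,dx\ge\frac{11}{60}x_*^4$, which bounds $x_*$.

\medskip\noindent
{\bf Result 7.} {\it There are absolute constants $0<x_*<1.62$ and $0<u_*<0.772$ such that, for $\tau=\alpha=0$, any fixed central state and any particle mass $m>0$,}
\begin{equation}
R=x_*\left(\frac{9\zeta_0\gamma}{8\pi G}\right)^{1/3}[1+o(1)]\,, \quad \frac{2GM(R)}{R}\to u_* \quad \mbox{as} \ \ \kappa\to0 \,.
\end{equation}
{\it They are the values of $\varepsilon^{1/3}$ and $u$ at the first zero of $p$ on the unstable orbit of (\ref{limit}) issuing from (\ref{fp}).}

\medskip
In particular, the bound (\ref{Rmax}) has the correct order in $\kappa$ at weak coupling.

\subsection{Two features of the stellar surface}

Two properties of our stars are shared by every star of the local theory. First, by (\ref{surf}), the non-equilibrium pressure at the surface exceeds $aT^4$. The outer layers are thus far from equilibrium for any $\kappa$, and $F(\Pi)$ has to be regarded there as an exact constitutive function.

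Second, integration of (\ref{flux}) gives the entropy flux through the surface,
\begin{equation}
4\pi\Phi(R)=4\pi\int_0^Rr^2\sqrt{AB}\,\frac{\Pi^2}{9\zeta T}\,dr>0 \,.
\end{equation}
The star exports entropy, although the energy flux is zero. If one imposes $\Phi(R)=0$, then $\Pi\equiv0$ and no star exists. This is the static form of the standard argument that an isolated stationary star produces no entropy \cite{Lindblom}. The solutions constructed above therefore describe open systems, and a physical realization needs an entropy sink at the surface.

\section{Conclusions}

1. The extended thermostatics admits stars with a regular center, finite radius and finite mass. We proved this for every admissible central state, for entropy fluxes of arbitrary order subject to (H1) and (H2), and for a sector of the nonlocal model. In the cubic model with $\alpha\le0$ this property holds exactly when $\gamma>0$ and $\tau\le0$. The quadratic model has no regular non-equilibrium solutions.

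2. The radius of the stars of the cubic model is controlled by the length $r_0=(9\zeta_0\gamma/8\pi G)^{1/3}$. Formula (\ref{Rmax}) bounds the radius and mass of all of them in terms of the guiding parameters. For the purely cubic flux, strong coupling gives Newtonian stars with $R\propto\kappa^{-1/2}$. Weak coupling gives relativistic stars with $R\propto\kappa^{-1/3}$, whose limiting compactness is independent of the central state and of the particle mass.

3. The constants $x_*$ and $u_*$ are characterized and bounded here, but not evaluated numerically. We have not studied stability, coefficients of $F$ that depend on $T$ and $n$, or the sector $\alpha>0$, $\gamma<0<\tau$. The equation of state (\ref{eos}) remains the phenomenological ansatz of \cite{BT}, and the entropy sink required by the theory still lacks a microscopic model.

\end{document}
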